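\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\bF}{\bar F}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The algebra of GW potentials of the quintic]{The Algebra of Gromov--Witten Potentials of the Quintic 3-fold is Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded finite generation theorem of Guo, Janda and Ruan places the
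Gromov--Witten potentials $F_g$ of the quintic 3-fold inside an explicit
finitely generated ring. We prove that the potentials themselves generate a
finitely generated algebra: there is a $G$ such that every $F_g$ with $g\ge2$
is a polynomial in $F_2,\dots,F_G$. We also bring the theorem of Guo, Janda
and Ruan into its optimal form. We determine the smallest ring containing the
normalized potentials, which has thirteen generators of genus at most two, and
we show that orbifold regularity is sharp in every genus. The main tool is
reduction modulo the primes $23$ and $11$, through the integrality of the
Gopakumar--Vafa invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Starting from the higher genus B-model of Bershadsky, Cecotti, Ooguri and Vafa
\cite{BCOV}, Yamaguchi and Yau \cite{YY} predicted that the Gromov--Witten
potentials $F_g$ of the quintic 3-fold are polynomials in five functions made
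from periods. The potentials of genus zero, one and two were computed in
\cite{Gi,LLY}, \cite{Zi} and \cite{GJR17}. The prediction was proved in all
genera by Chang--Guo--Li \cite{CGL1,CGL2} and by Guo--Janda--Ruan
\cite{GJR18}, together with the holomorphic anomaly equations. The version in
\cite{GJR18} is graded and implies orbifold regularity. More recently,
Chang--Guo--You--Zhang \cite{CGYZ} proved the conifold gap, and
Guo--Janda--Ruan \cite{GJR26} proved the LG/CY correspondence.

The finite generation theorems just mentioned are containments. They do not say
how much of the ambient ring is needed. Since a subalgebra of a finitely
generated algebra need not be finitely generated, they also leave open whether
finitely many potentials generate all the others, as $E_4$ and $E_6$ do for the
Eisenstein series. This paper answers both questions.

We first fix notation. Define $I_0,\dots,I_3$ by
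\[
\sum_{d\ge0}q^d\frac{\prod_{j=1}^{5d}(5H+j)}{\prod_{j=1}^d(H+j)^5}
\equiv I_0+I_1H+I_2H^2+I_3H^3 \pmod{H^4},
\]
and let $Q=qe^{I_1/I_0}$ and $I_{1,1}=q\frac d{dq}\log Q$. For $2g-2+n>0$ put
$F_{g,n}=(Q\frac d{dQ})^nF_g$, where $F_0$ and $F_1$ include the terms
$\frac56\log^3Q$ and $-\frac{25}{12}\log Q$. Set
\begin{gather*}
x=5^5q,\quad L=(1-x)^{-1/5},\quad s=L^4,\quad \partial=L^{-1}q\tfrac d{dq},\quad
\phi=I_0/L,\quad \mu=I_{1,1}/L,\\
U=\partial\log\phi,\quad V=\partial\log(\phi^2\mu),\quad
V_2=\partial U+U^2-UV,\quad V_3=\partial V_2+VV_2 .
\end{gather*}
Regarding these as symbols, we form the graded rings
\[
\bH=\operatorname{span}_\QQ\{s^mx^a:0\le5a\le4m\},\qquad
\bS=\bH[V,V_2,V_3],\qquad \bR=\bS[U],
\]
where $\deg x=0$, $\deg s=\deg U=\deg V=1$ and $\deg V_i=i$. The ring $\bR$ is
that of \cite{GJR18}, whose variable $Z$ is $(1-x)^{-1}$. The graded finite
generation theorem of \cite{GJR18} states that
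\[
\bF_{g,n}:=5^{g-1}\phi^{2-2g}\mu^nF_{g,n}\ \in\ \bR_{3g-3+n}.
\]
By one of the anomaly equations, $\bF_g:=\bF_{g,0}$ lies in $\bS$.

\subsection{The algebra of potentials}

\begin{theorem}[Finite generation by potentials]\label{thm:A}\leavevmode
\begin{enumerate}
\item There is an integer $G$ such that every $F_g$ with $g\ge2$ is a
polynomial with rational coefficients in $F_2,\dots,F_G$.
\item The $\QQ$-algebra generated by all $F_{g,n}$ is finitely generated.
\item The ring $\bS$ is a finite module over
$\QQ[\bF_2,\bF_3,\bF_4,\bF_{11},\bF_{12},\bF_{22},\bF_{23}]$.
\end{enumerate}
\end{theorem}

No periods, derivatives or denominators occur in (1). Part (3), from which the
rest follows, says that the higher genus amplitudes have no common zero, at any
point of the moduli space and for any values of the propagators. We prove it
modulo $23$. The model is the coprimality of $E_{p-1}$ and $E_{p+1}$ modulo $p$
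in the theory of Serre and Swinnerton-Dyer \cite{SD}.

\subsection{The optimal ring}

Let $\bG\subset\bR$ be the subring generated by all $\bF_{g,n}$. Put
\begin{gather*}
e_2=s^2(625+576x),\qquad
e_3=s^3\big(\tfrac{475}{11664}-\tfrac{26729}{21600}x-\tfrac{83}{150}x^2\big),\\
e_3'=s^3\big(-\tfrac{3125}{18}+1416x+\tfrac{1728}5x^2\big).
\end{gather*}

\begin{theorem}[Optimal graded finite generation]\label{thm:B}
The ring $\bG$ is the polynomial ring
$\bM[\bF_{0,4},\bF_{0,5},\bF_{0,6},\bF_{1,1}]$ over
\[
\bM=\QQ\oplus\QQ e_2\oplus\QQ e_3\oplus\QQ e_3'\oplus\bigoplus_{m\ge4}\bH_m .
\]
It is minimally generated by the thirteen $\bF_{g,n}$ with $1\le3g-3+n\le5$. In
particular, every $F_{g,n}$ is a polynomial in $F_{0,3}^{\pm1}$ and in
\[
F_{0,4},\dots,F_{0,8},\qquad F_{1,1},\dots,F_{1,5},\qquad F_2,\ F_{2,1},\ F_{2,2}.
\]
\end{theorem}

Thus $\bG$ is a proper subring of $\bR$, and by its definition no smaller ring
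will do.

\subsection{Sharp orbifold regularity}

Let $\gamma\colon\bR\to\QQ$ be evaluation at the orbifold point $L=0$. It
kills $U,V,V_2,V_3$ and the monomials $s^mx^a$ with $5a<4m$, and it sends
$s^5x^4$ to $1$. The numbers $\theta_{g,n}=\gamma(\bF_{g,n})$ are the
derivatives of the orbifold potential in its flat coordinate. By \cite{GJR26}
they are the primary FJRW invariants up to normalization, but we will not use
this. For degree reasons $\theta_{g,n}=0$ unless $n\equiv2g-2\pmod5$.

\begin{theorem}[Exact order at the orbifold point]\label{thm:C}
Let $g\ge2$, and let $n\in\{0,\dots,4\}$ be the residue of $2g-2$ modulo $5$.
Then $\theta_{g,n}\ne0$, so the orbifold potential vanishes to order exactly
$n$. More precisely, the $11$-adic valuation of $\theta_{g,n}$ is given by
\[
v_{11}\big((2g-2)!\,\theta_{g,n}\big)=
\begin{cases}
-1-v_{11}(g)& g\equiv0\pmod5,\\
-1-v_{11}(g-1)& g\equiv1\pmod5,\\
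0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The low genus values were computed by Huang--Klemm--Quackenbush \cite{HKQ}. Our
passage to all genera follows Katz's treatment of the Bernoulli--Hurwitz numbers
\cite{Ka75}.

\begin{remark}
Our proof gives no value for $G$ in Theorem~\ref{thm:A}. The thirteen explicit
generators of Theorem~\ref{thm:B} require inverting the Yukawa coupling. We do
not prove that all $\theta_{g,n}$ with $n\equiv2g-2\pmod 5$ are nonzero.
Theorems~\ref{thm:A} and~\ref{thm:C} use integrality, and are not claimed for
the extended quintic family of \cite{GJR18}.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:known} collects the known structure and puts the anomaly
equations in the form of a Feynman rule. Section~\ref{sec:cong} derives the
congruences. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in
Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. Each proof includes a finite
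calculation in a prime field, whose input and output are displayed.

\section{Anomaly equations and the Feynman rule}\label{sec:known}

\subsection{Known results}

The series $x,U,V,V_2,V_3$ are algebraically independent \cite{Mo}, so a
homogeneous element of $\bR$ is determined by its expansion. For $f\in\bR_m$ we
write $f^*\in\QQ[[x]]$ for the expansion of $f/s^m$.

The operator $\partial$ acts on $\bR$ as a derivation of degree one
\cite{YY,GJR18}:
\begin{equation}\label{eq:ode}
\begin{gathered}
\partial(s^mx^a)=s^{m+1}\big(ax^a+(\tfrac45m-a)x^{a+1}\big),\qquad
\partial U=V_2-U^2+UV,\\
\partial V=-2V_2-V^2-\rho_2,\qquad \partial V_2=V_3-VV_2,\qquad
\partial V_3=V_2^2-\rho_4 .
\end{gathered}
\end{equation}
Here $\rho_2=\frac35s^2x$ and $\rho_4=\frac1{625}s^4(101x+272x^2+23x^3)$. From
the definitions,
\begin{equation}\label{eq:div}
\bF_{g,n+1}=\big(\partial+(2g-2+2n)U-nV\big)\bF_{g,n}.
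\end{equation}
Let $\chi=-200$ and $\kappa=1-\chi/24=28/3$. The formulas of
\cite{Gi,LLY,Zi,GJR17} read $\bF_{0,3}=1$,
$\bF_{1,1}=-\kappa U-\frac12V-\frac{25}{12}s$, and
\begin{equation}\label{eq:F2}
\begin{aligned}
\bF_2={}&\tfrac{350}9V_3+\tfrac{25}6VV_2+\tfrac{625}{36}sV_2-\tfrac5{24}V^3
-\tfrac{25}{24}sV^2\\
&-\big(\tfrac{625}{288}-\tfrac{41}{60}x\big)s^2V
+\big(-\tfrac{25}{144}+\tfrac{63857}{7200}x+\tfrac{547}{150}x^2\big)s^3 .
\end{aligned}
\end{equation}
Consider the commuting vector fields
\[
\xi_0=-\partial_V+U\partial_{V_2}+U^2\partial_{V_3},\qquad
\xi_1=\partial_{V_2}+2U\partial_{V_3},\qquad \xi_2=\partial_{V_3}.
\]

\begin{theorem}[\cite{GJR18}]\label{thm:GJR}
For $g\ge2$ we have $\bF_g\in\bR_{3g-3}$, $\partial_U\bF_g=0$, and
\[
\xi_0\bF_g=\tfrac12\bF_{g-1,2}+\tfrac12\sum_{0<j<g}\bF_{j,1}\bF_{g-j,1}.
\]
\end{theorem}

Let $w=1-x$. Let $t=w+\frac7{10}w^2+\cdots$ be the vanishing period at the
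conifold point, and let $\varpi$ be a solution of the Picard--Fuchs equation
that is holomorphic and nonzero at $w=0$. In our normalization the conifold gap
takes the following form.

\begin{theorem}[\cite{CGYZ}]\label{thm:gap}
Evaluate the generators with $(\varpi,t)$ in place of $(I_0,I_0\log Q)$. Then,
for $g\ge2$,
\[
\bF_g/s^{3g-3}=(-1)^{g-1}\frac{B_{2g}}{2g(2g-2)}\,(t/w)^{2-2g}+O(w^{2g-2}).
\]
\end{theorem}

\subsection{The Feynman rule}

For $2g-2+m>0$ put
\[
\bF_{g,m,n}=(2g-2+m)(2g-1+m)\cdots(2g-3+m+n)\,\bF_{g,m}.
\]
Put also $\bF_{1,0,n}=-\kappa\,(n-1)!$ for $n\ge1$, and let all other
$\bF_{g,m,n}$ be zero. Define
$\mathcal Z=\exp\sum\hbar^{g-1}\bF_{g,m,n}\frac{\alpha^m\beta^n}{m!\,n!}$. The
next lemma is a form of the BCOV rule; compare \cite{BCOV,CGL2,AMSY}.

\begin{lemma}\label{lem:heat}
We have
\[
\partial_U\mathcal Z=\alpha\partial_\beta\mathcal Z,\quad
\xi_0\mathcal Z=\tfrac\hbar2\partial_\alpha^2\mathcal Z,\quad
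\xi_1\mathcal Z=\hbar\,\partial_\alpha\partial_\beta\mathcal Z,\quad
\xi_2\mathcal Z=\tfrac\hbar2\partial_\beta^2\mathcal Z .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $[\partial_U,\partial]=(V-2U)\partial_U$ and
$[\xi_0,\partial]=2(U-V)\xi_0$. With \eqref{eq:div}, induction on $m$ gives
$\partial_U\bF_{g,m}=m\bF_{g,m-1,1}$ and
\[
\xi_0\bF_{g,m}=\tfrac12\bF_{g-1,m+2}
+\tfrac12\sum\binom m{m_1}\bF_{g_1,m_1+1}\bF_{g-g_1,m-m_1+1},
\]
where unstable terms are omitted. The induction starts from
Theorem~\ref{thm:GJR} and the formulas for $\bF_{0,3}$ and $\bF_{1,1}$. These are
the first two equations at $\beta=0$. They extend to all $\beta$ because
$\bF_{g,m}$ enters with the factor $(1-\beta)^{2-2g-m}$, and
$\sum_n\bF_{1,0,n}\beta^n/n!=\kappa\log(1-\beta)$. The last two follow from
$\xi_1=[\partial_U,\xi_0]$ and $2\xi_2=[\partial_U,\xi_1]$.
\end{proof}

Set $s=1$ and $U=U^*$, and keep $V,V_2,V_3$ as variables. The point
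$(V,V_2,V_3)$ is obtained from $(V^*,V_2^*,V_3^*)$ by the translation
$a\xi_0+b\xi_1+c\xi_2$, where
\begin{equation}\label{eq:abc}
\begin{gathered}
a=V^*-V,\qquad b=V_2+U^*V-(V_2+UV)^*,\\
c=V_3+(U^*)^2V-(V_3+U^2V)^*-2U^*b .
\end{gathered}
\end{equation}
Solving the heat equations by Wick's theorem, we obtain in
$\QQ[[x]][V,V_2,V_3]$
\begin{equation}\label{eq:feyn}
\bF_g|_{s=1}=\sum_\Gamma\frac{\operatorname{Cont}_\Gamma}{|\Aut\Gamma|}.
\end{equation}
The sum is over stable graphs of genus $g$ without legs, and
$\operatorname{Cont}_\Gamma$ is a sum over labelings of the half-edges by
$\alpha$ or $\beta$. An edge of type $\alpha\alpha$, $\alpha\beta$ or
$\beta\beta$ has weight $a$, $b$ or $c$. A vertex of genus $r$ with $m$ labels
$\alpha$ and $n$ labels $\beta$ has weight $\bF_{r,m,n}^*$.

We note for later use that, by \eqref{eq:ode},
\begin{equation}\label{eq:Uonly}
V_2+UV=\partial U+U^2,\qquad
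V_3+U^2V=\partial^2U+4U\partial U+2U^3+\rho_2U .
\end{equation}

\section{Congruences for the potentials}\label{sec:cong}

For $g\ge2$, the Gopakumar--Vafa formula reads
\begin{equation}\label{eq:GV}
F_g=N_{g,0}+\sum_{r\ge0}\sum_{d,j\ge1}c_{g,r}\,n_{r,d}\,j^{2g-3}Q^{jd},\qquad
c_{g,r}=[\lambda^{2g-2}]\big(2\sin\tfrac\lambda2\big)^{2r-2}.
\end{equation}
The $n_{r,d}$ are integers by Ionel--Parker \cite{IP}. We have $c_{g,1}=0$ and
\begin{align}
c_{g,0}&=\frac{(-1)^{g-1}}{(2g-2)!}\frac{B_{2g}}{2g},\qquad
N_{g,0}=\frac\chi2\,\frac{B_{2g-2}}{2g-2}\,c_{g,0},\label{eq:c0}\\
(2g-2)!\,c_{g,r}&=(-1)^{g-r}\sum_i(-1)^i\binom{2r-2}i(r-1-i)^{2g-2}
\qquad(r\ge2),\label{eq:cr}
\end{align}
where the formula for $N_{g,0}$ is from \cite{FP}.

Let $p\ge7$ be prime. By von Staudt, $pB_{2g}\equiv-1\pmod p$ if $p-1$ divides
$2g$. Otherwise, by Kummer, $B_{2g}/2g$ is $p$-integral and its residue depends
only on $2g$ modulo $p-1$.

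The mirror map lies in $q+q^2\ZZ[[q]]$ by \cite{LY}. Hence $\phi$ and $\mu$ are
units of $\ZZ_{(p)}[[x]]$, and $U^*,V^*,V_2^*,V_3^*$ lie in this ring. Lucas's
theorem gives $I_0^{1-p}\equiv h_p\pmod p$, where $h_p$ is the truncation of
$I_0$ below degree $p$. In the variable $x$,
\begin{equation}\label{eq:hasse}
h_{11}=1-x+x^2,\qquad h_{23}=1+6x-4x^2-x^3-x^4 .
\end{equation}

\begin{lemma}\label{lem:23}
Let $k=(p-1)/2$. For $2\le g\le p$ the series $p^{\lfloor g/k\rfloor}F_g$ is
$p$-integral. For $p=23$, put $\Phi=17+\sum_{d,j}n_{0,d}j^{19}Q^{jd}$. Then,
modulo $23$,
\[
23F_{11}\equiv-2\Phi,\quad 23^2F_{22}\equiv3\Phi,\quad
23F_{12}\equiv1-\kappa,\quad 23^2F_{23}\equiv-\tfrac12(1-\kappa).
\]
\end{lemma}

\begin{proof}
In this range $(2g-2)!$ is prime to $p$ for $g\le k+1$, and is divisible by $p$
exactly once otherwise. The factor $B_{2g}/2g$ has a pole only for $g=k,2k$, and
$B_{2g-2}/(2g-2)$ only for $g=k+1,2k+1$. These poles are simple. This proves the
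first claim.

It also shows that only $N_{g,0}$ and $c_{g,0}$ contribute to the congruences,
and that only $N_{g,0}$ does for $g=12,23$. By Wilson's theorem and the two
congruences recalled above,
\[
23c_{11,0}\equiv-2,\quad 23^2c_{22,0}\equiv3,\quad c_{12,0}\equiv\tfrac1{12},\quad
23c_{23,0}\equiv-\tfrac1{12}.
\]
Moreover $23B_{22}/22\equiv1$, $23B_{44}/44\equiv\frac12$, and
$\frac\chi2\frac{B_{42}}{42}\equiv\frac\chi2\frac{B_{20}}{20}\equiv17$.
Substitute these into \eqref{eq:GV}.
\end{proof}

\begin{lemma}\label{lem:11}
For $g\ge2$ put $\nu_g=1/c_{g,0}$ if $g\equiv0\pmod5$, $\nu_g=1/N_{g,0}$ if
$g\equiv1\pmod 5$, and $\nu_g=(-1)^g(2g-2)!$ otherwise. Then $\nu_gF_g$ is
$11$-integral, and its reduction modulo $11$ depends only on $g$ modulo $5$. If
$g\equiv1\pmod5$, this reduction is $1$.
\end{lemma}

\begin{proof}
The numbers $j^{2g-3}$, and $(-1)^g(2g-2)!\,c_{g,r}$ for $r\ge2$, are integers
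whose residues have period $5$ in $g$. If $g\not\equiv0,1$, Kummer's congruence
gives the same periodicity for the remaining terms. If $g\equiv0$, then
$(2g-2)!\,c_{g,0}$ is not integral, so the terms with $r\ge2$ disappear modulo
$11$ after division by $c_{g,0}$. If $g\equiv1$, then $B_{2g}/2g\equiv\frac1{12}$
is a unit and $(2g-2)!\,N_{g,0}$ is not integral. So all terms but the constant
one disappear.
\end{proof}

\section{Finite generation by potentials}\label{sec:A}

The monomials in the definitions of $\bH$ and $\bS$ give these rings a structure
over $\ZZ_{(p)}$. Integrality and reduction refer to this structure.

\subsection{Integrality of the polynomials}

\begin{lemma}\label{lem:int}
Let $p\ge7$, $k=(p-1)/2$ and $2\le g\le p$. Then $p^{\lfloor g/k\rfloor}\bF_g$
is $p$-integral. Graphs with $p\mid|\Aut\Gamma|$ do not contribute to its
reduction in \eqref{eq:feyn}.
\end{lemma}

\begin{proof}
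If $p\nmid|\Aut\Gamma|$, Lemma~\ref{lem:23} shows that the term of $\Gamma$ has
a pole of order at most $\sum_v\lfloor g_v/k\rfloor\le\lfloor g/k\rfloor$.

Suppose that $p$ divides $|\Aut\Gamma|$. Attach $g_v$ loops at each vertex $v$.
The resulting graph has all valences at least three, so $\Aut\Gamma$ acts
faithfully on its first homology $\ZZ^g$. By Minkowski's bound, $g\ge p-1$ and
$p^2\nmid|\Aut\Gamma|$. An element of order $p$ has invariants of rank at most
$g-(p-1)\le1$, and the loops along the orbit of $v$ contribute $g_v$ to this
rank. So all $g_v\le1$, and the term of $\Gamma$ has at most a simple pole. On
the other hand $\lfloor g/k\rfloor=2$.
\end{proof}

For the rest of this section $p=23$. Denote by $P_g$ the reduction of
$23^{\lfloor g/11\rfloor}\bF_g$.

\subsection{Two calculations modulo 23}

\begin{lemma}\label{lem:phi}
We have $P_{11}=5s^{30}\varphi(x)$, where $\varphi$ has degree $24$ and the
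coefficients of $1,x,\dots,x^{24}$ are
\[
17,12,15,1,9,6,1,9,14,6,1,6,21,17,7,12,10,2,3,12,22,13,8,21,11 .
\]
The roots of $\varphi$ in $\overline\FF_{23}$ are simple, and none of them is a
root of $x(1-x)h_{23}$.
\end{lemma}

\begin{proof}
Only the graph without edges contributes to $P_{11}$. So $P_{11}\in\bH_{30}$,
and $P_{11}=5s^{30}\varphi$ with $\deg\varphi\le24$. Since
$-2\cdot5^{10}\equiv5$, Lemma~\ref{lem:23} gives
$\varphi=(1-x)^{20}I_0^{-20}\Phi$.

For $j<23$ we have $j^{19}\equiv j^{-3}$. Hence, modulo $x^{23}$, the series
$\Phi-17$ is the instanton part of $F_0$, and the genus zero mirror formula
gives
\[
(1-x)^3\varphi\equiv17I_0^3+\tfrac52I_0(I_1I_2-I_0I_3)-\tfrac56I_1^3
\pmod{x^{23}}.
\]
Here, modulo $(23,x^{23})$, we have $I_0=h_{23}$, and the other series have the
following coefficients in $x$:
\begin{align*}
I_1&:\ 0,4,3,14,1,8,21,20,19,3,\\
I_2&:\ 0,0,2,7,1,7,15,17,18,10,7,5,17,21,\\
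I_3&:\ 0,0,6,9,17,17,9,3,22,14,18,13,14,21,14,3,6,13,5 .
\end{align*}
This determines $\varphi$ up to $x^{22}$. The first two terms in
Theorem~\ref{thm:gap} give $\varphi(1)=3$ and $\varphi'(1)=19$, which determine
the last two coefficients. As a check, the displayed congruence then holds as an
identity of polynomials.

In the Euclidean algorithm for $\varphi$ and $\varphi'$, the last monic
remainders are $x^2+11x-3$, $x-3$ and $1$. So the roots are simple. By the
polynomial identity just noted, a common root of $\varphi$ and $h_{23}$ is a
root of the truncated $I_1$. For $I_1/x$ and $h_{23}$ the monic remainders are
\[
x^3-4x^2+11x+6,\qquad x^2+9x+10,\qquad x+7,\qquad 1 .
\]
Finally, $\varphi(0)$ and $\varphi(1)$ are nonzero.
\end{proof}

Let $\bH_+$ be the part of $\bH$ of positive degree.

\begin{lemma}\label{lem:top}
Modulo $\bH_+$, the only common zero of $P_2,P_3,P_4$ over $\overline\FF_{23}$
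is $V=V_2=V_3=0$.
\end{lemma}

\begin{proof}
The ideal generated by $\bH_+$ is stable under $\partial$. So we may run the
recursion of Lemma~\ref{lem:heat} with $s=\rho_2=\rho_4=0$, and then there is no
constant of integration. Write $(v,y,z)=(V,V_2,V_3)$. With $\kappa\equiv-6$ the
result is
\begin{align*}
P_2={}&21z+8vy+18v^3,\\
P_3={}&8z^2+(5vy+17v^3)z+15y^3+13v^2y^2+2v^4y+19v^6,\\
P_4={}&9z^3+(7vy+10v^3)z^2+(4y^3+18v^2y^2+6v^6)z\\
&+vy^4+8v^3y^3+4v^5y^2+7v^7y+11v^9 .
\end{align*}
The equation $P_2=0$ says $z=4vy+9v^3$. If $v=0$, then $z=0$, and $P_3=0$ gives
$y=0$. Otherwise scale to $v=1$. Then $P_3=15(y^3-3y+1)$, and modulo this cubic
$P_4=8(y^2+8y+1)$. The remainder of the cubic modulo the quadratic is $14(y-1)$,
and $y=1$ is not a root of the quadratic.
\end{proof}

The analogous statement fails modulo $11$ and $13$, which is why we do not use
these primes here.

\subsection{Absence of common zeros}

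\begin{proposition}\label{prop:nozero}
The only common zero of $P_2,P_3,P_4,P_{11},P_{12},P_{22},P_{23}$ over
$\overline\FF_{23}$ is the point where all elements of $\bS$ of positive degree
vanish.
\end{proposition}

\begin{proof}
Suppose first that $s=0$ at a common zero. Since
$(s^mx^a)^4=s^{4m-5a}(s^5x^4)^a$, all monomials with $5a<4m$ vanish there. By
Lemma~\ref{lem:phi}, $P_{11}$ is then a nonzero multiple of $(s^5x^4)^6$. So
$\bH_+$ vanishes, and Lemma~\ref{lem:top} applies.

It remains to exclude a common zero with $s=1$. Its coordinate $x=x_0$ is a root
of $\varphi$. We call an element of $\FF_{23}[[x]]$ \emph{regular} if it is a
rational function with no pole at $x_0$.

\emph{Step 1: the vertices.} Let $\pi_m$ be the reduction of
$23\bF_{11,m}^*$, and let $\eta=5^{11}(1-x)^{22}h_{23}$. The series
$5^{11}\phi^{-22}$ reduces to $s^{33}\eta$. So Lemma~\ref{lem:23} gives
\begin{equation}\label{eq:vert}
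\begin{gathered}
23^2\bF^*_{22,m}\equiv-\tfrac32\eta\pi_m,\qquad
23\bF^*_{12,m}\equiv(1-\kappa)\eta\,\delta_{m,0},\\
23^2\bF^*_{23,m}\equiv-\tfrac12(1-\kappa)\eta^2\delta_{m,0}.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:phi}, $\eta(x_0)\neq0$. As $U\equiv\partial\log\phi^{-22}$,
the series $U^*$ is regular. By \eqref{eq:abc} and \eqref{eq:Uonly}, the
coefficients of $b$ and $c$ are regular. We have $\pi_0=5\varphi$, and
\eqref{eq:div} shows that $\pi_1$ is regular with
\[
\pi_1(x_0)=5x_0(1-x_0)\varphi'(x_0)\ne0 .
\]

\emph{Step 2: genus $22$.} Two graphs contribute to $P_{22}$: a single vertex,
and two vertices of genus $11$ joined by an edge. Since $2\cdot11-2\equiv-3$, we
get
\[
P_{22}=-\tfrac32\eta\pi_0+\tfrac12\big(a\pi_1^2-6b\pi_0\pi_1+9c\pi_0^2\big).
\]
The left side is a polynomial. Setting $V=V_2=V_3=0$ shows that $V^*$ is
regular. By \eqref{eq:Uonly} and \eqref{eq:div}, so are $V_2^*$, $V_3^*$, all
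$\pi_m$, and all vertex weights of genus $0$ and $1$. We may therefore evaluate
the graph sums for $P_{12},P_{22},P_{23}$ term by term at our common zero. There
$\pi_0=0$, and $P_{22}=0$ forces $a=0$.

\emph{Step 3: genera $12$ and $23$.} Call a vertex \emph{even} if its genus is
$0$, $11$ or $22$. A graph contributing to $P_{12}$ or $P_{23}$ is of one of two
kinds. Either it has one cycle and only even vertices, or it is a tree with
exactly one other vertex, of genus $1$, $12$ or $23$. In both cases the number
of edges equals the number of even vertices.

Since $a=0$, an edge carries at most one label $\alpha$. Since $\pi_0=0$, an
even vertex needs at least one, and a vertex of genus zero needs three. Hence
every edge has type $\alpha\beta$, each even vertex has exactly one label
$\alpha$, and genus zero does not occur. Orient the edges from $\alpha$ to
$\beta$, name the vertices by their genera, and put $\sigma=b\pi_1/\eta$.

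A first incoming edge multiplies the weight of a vertex $11$, $22$ or $12$ by
$21\equiv-2$, $43\equiv-3$ or $22\equiv-1$, respectively. A second incoming edge
at a vertex $11$ gives a further factor $-1$. A vertex $1$ with one or two
incoming edges has weight $-\kappa$.

The graphs for $P_{12}$ are $12$, the vertex $11$ with a loop, and $11\to1$.
They give
\[
P_{12}/\eta=(1-\kappa)-2\sigma-\kappa\sigma=7+4\sigma .
\]
By \eqref{eq:vert}, the contributions to $P_{23}/\eta^2$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lr|lr}
23&-\frac12(1-\kappa)&11\to1\leftarrow11&-\frac12\kappa\sigma^2\\
22\text{ with a loop}&\frac92\sigma&11\to11\to1&2\kappa\sigma^2\\
22\to1&\frac32\kappa\sigma&11\rightleftarrows11&2\sigma^2\\
11\to12&-(1-\kappa)\sigma&11\to(11\text{ with a loop})&2\sigma^2
\end{array}
\]
Their sum gives
\[
2P_{23}/\eta^2=-(1-\kappa)+(7+5\kappa)\sigma+(8+3\kappa)\sigma^2=-7-10\sigma^2 .
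\]
Now $P_{12}=0$ means $\sigma=4$, and then $-7-10\sigma^2=17\ne0$. This is a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Take the quotient of $\bS$, over $\ZZ_{(23)}$, by the seven integral elements
lifting the $P_g$ of Proposition~\ref{prop:nozero}. By the Nullstellensatz, its
reduction modulo $23$ vanishes in large degrees. Each graded piece is a finitely
generated $\ZZ_{(23)}$-module, so by Nakayama's lemma the quotient itself
vanishes in large degrees. This proves (3).

Let $\mathbf B$ be the Noetherian ring generated by the seven potentials. The
ring $\QQ[\bF_g:g\ge2]$ is a $\mathbf B$-submodule of the finite module $\bS$,
hence finite over $\mathbf B$. So it is generated by finitely many $\bF_g$. A
homogeneous relation among the $\bF_g$ holds for the $F_g$ as well, since the
factors $(5\phi^{-2})^{g-1}$ cancel. This proves (1).

For (2), adjoin a variable $\nu$ and let
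$\mathbf T=\bS[\nu,\nu U]\subset\bR[\nu]$. By Lemma~\ref{lem:heat}, $\bF_{g,n}$
has degree at most $n$ in $U$, so $\nu^n\bF_{g,n}\in\mathbf T$. Now
$\nu^3\bF_{0,3}=\nu^3$ and $\nu\bF_{1,1}\in-\kappa\nu U+\nu\bS$. Together with
(3), this shows that $\mathbf T$ is finite over
$\mathbf B[\nu^3\bF_{0,3},\nu\bF_{1,1}]$. As before, finitely many of the
$\nu^n\bF_{g,n}$ generate the others. Relations among these elements may be
taken homogeneous for both weights $g-1$ and $n$. They then hold for the
$F_{g,n}$, because the factors $(5\phi^{-2})^{g-1}\mu^n$ cancel. \qed

\section{The optimal ring}\label{sec:B}

\subsection{Eliminating the non-holomorphic generators}

Let $y_1,\dots,y_4$ denote $\bF_{0,4},\bF_{1,1},\bF_{0,5},\bF_{0,6}$. By
\eqref{eq:div},
\[
\bF_{0,4}=4U-3V,\qquad \bF_{0,5}=10V_2+20U^2-30UV+15V^2+3\rho_2,
\]
and $\bF_{0,6}\in10V_3+\bH[U,V,V_2]$. Hence $\bR$ is the polynomial ring
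$\bH[y_1,\dots,y_4]$. Let $\epsilon\colon\bR\to\bH$ be the $\bH$-algebra map
killing the $y_i$. Solving $y_i=0$, and writing $v=-\frac5{72}s$, we find that
$\epsilon$ is the substitution
\begin{equation}\label{eq:eps}
U=3v,\quad V=4v,\quad V_2=-6v^2-\tfrac3{10}\rho_2,\quad
V_3=-12v^3-\tfrac3{10}\partial\rho_2 .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\bM'=\epsilon(\bG)$. Then $\bG=\bM'[y_1,\dots,y_4]$, and $\bM'$ is stable
under the operator
\[
\nabla(s^mx^a)=s^{m+1}\big((a-\tfrac5{36}m)x^a+(\tfrac45m-a)x^{a+1}\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heat}, the derivations $\partial_U,\xi_0,\xi_1,\xi_2$ preserve
$\bG$. They form a basis of the $\bH$-linear derivations of $\bR$. So the matrix
of their values on the $y_i$ has entries in $\bG$ and determinant in
$\bR^\times=\QQ^\times$. It follows that each $\partial/\partial y_i$ preserves
$\bG$. By Taylor's formula, the coefficients of an element of $\bG$, as a
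polynomial in the $y_i$, lie in $\bG$. This is the first claim.

Let $D$ be the derivation equal to $\partial-m(V-2U)$ on $\bR_m$. By
\eqref{eq:div},
\[
D\bF_{g,n}=\bF_{g,n+1}+(g-1)\bF_{0,4}\bF_{g,n},
\]
so $D$ preserves $\bG$. Since $\epsilon(V-2U)=\frac5{36}s$, we have
$\nabla=\epsilon\circ D$ on $\bH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Substituting \eqref{eq:eps} into \eqref{eq:div} and \eqref{eq:F2} gives
\[
\epsilon(\bF_{1,2})=\tfrac1{4320}e_2,\qquad \epsilon(\bF_2)=e_3,\qquad
\epsilon(\bF_{0,7})=\tfrac1{250}e_4,
\]
where $e_4=s^4(46x+163x^2+16x^3)$. Also $\nabla e_2=e_3'$. In degrees $1,2,3$
the only potentials besides the $y_i$ are $\bF_{1,2}$, $\bF_{1,3}$ and $\bF_2$.
So $\bM'_1$, $\bM'_2$ and $\bM'_3$ have dimensions at most $0$, $1$ and $2$.

To bound dimensions from below we reduce modulo $11$. Put $e=5e_2$. The
coefficient vectors in $x$ are
\[
\begin{array}{llll}
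e:(1,9),&\nabla e:(4,7,1),&e_3:(6,8,7),&e\,e_3:(6,7,2,8,0),\\
e^2:(1,7,4,0),&\nabla^2e:(2,8,9,7),&\nabla e_3:(3,0,10,5),&e_4:(0,2,9,5).
\end{array}
\]
The two vectors of degree $3$ are independent, so $\bM'$ and $\bM$ agree in
degrees at most $3$. The four vectors in the second row are independent, so
$\bM'_4=\bH_4$. Modulo $11$, the images of $s^4,s^4x,s^4x^2,s^4x^3$ under
$\nabla$ span the hyperplane of $\bH_5$ where the coefficients of $x^2$ and
$x^3$ agree. It does not contain $e\,e_3$, so $\bM'_5=\bH_5$.

The spaces $e\bH_4\subset\bH_6$ and $e\bH_5\subset\bH_7$ are the hyperplanes of
polynomials vanishing at $x=-625/576$. The element $e_3'$ does not vanish there,
so $(e_3')^2$ and $s^4e_3'$ complete them to $\bH_6$ and $\bH_7$. Finally,
$\bH_8=\bH_4\bH_4$ and $\bH_{m+5}=\bH_5\bH_m$. Thus $\bM'=\bM$, and this ring is
generated in degrees at most $5$.

It follows that $\bG$ is generated in degrees at most $5$, hence by the thirteen
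potentials of these degrees. A minimal generating set of $\bM$ has $1$, $2$,
$4-1$ and $5-2$ elements in degrees $2$, $3$, $4$ and $5$. With the four $y_i$
this makes thirteen, so none can be omitted. The last assertion follows from
$F_{0,3}^{g-1}F_{g,n}=\mu^{-(3g-3+n)}\bF_{g,n}$ and homogeneity. \qed

\section{The exact order at the orbifold point}\label{sec:C}

In this section $p=11$. As $p\equiv1\pmod5$, the orbifold point has ordinary
reduction. This lets us transport congruences to it from $q=0$.

\subsection{Transport of congruences}

\begin{lemma}\label{lem:transport}
Let $f\in\bigoplus_{5\mid m}\bR_m$, and suppose that the expansion of $f$ in $x$
is $11$-integral. Then $\gamma(f)$ is $11$-integral. If the expansion vanishes
modulo $11$, then so does $\gamma(f)$.
\end{lemma}

\begin{proof}
Write $x=\psi^{-5}$, and consider the Dwork family
$\sum_iz_i^5=5\psi\prod_iz_i$. The invariant part $M$ of its third de Rham
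cohomology is an $F$-crystal of rank four with Hodge numbers $(1,1,1,1)$. After
inverting $p$, the residue form $\Omega$ and its $\psi$-derivatives give a basis
adapted to the Hodge filtration $F^\bullet$. The periods of $\Omega$ are the
solutions of the Picard--Fuchs equation divided by $\psi$ \cite{Ka09}.

At $\psi=0$ the Frobenius eigenvalues are Jacobi sums, of valuations $0,1,2,3$
by Stickelberger's theorem. So $M$ is ordinary over the $p$-adic completion
$\cA^\circ$ of $\ZZ_p[\psi,1/d]$, for some polynomial $d$ in $\psi^5$ that is
divisible by $\psi^5-1$ and has $d(0)$ a unit. An ordinary $F$-crystal has a
filtration by horizontal subbundles opposite to its Hodge filtration
\cite[Theorem~2.4.2]{Ka79}, \cite[\S1.3]{De}. Thus $M$ has horizontal quotients
of ranks one and two onto which $F^3$ and $F^2$ map isomorphically.
Equivalently, the differential operator of $\Omega$ has right factors of orders
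one and two that are monic in $\partial_\psi$ and have coefficients in
$\cA=\cA^\circ[1/p]$.

We identify these factors. Expansion at $\psi=\infty$ embeds $\cA$ in the field
$\mathcal E$ obtained by completing $\ZZ_p((\psi^{-1}))$ and inverting $p$. The
Picard--Fuchs operator is equivalent over $\mathcal E$ to
$(Q\frac d{dQ})^2F_{0,3}^{-1}(Q\frac d{dQ})^2$. So $M$ becomes an iterated
extension of four trivial modules, with successive extension classes $dQ/Q$,
$F_{0,3}\,dQ/Q$ and $dQ/Q$ up to sign. These have nonzero residues, so none of
the three extensions splits. Hence $M$ has only one quotient of each rank over
$\mathcal E$. Our two factors are therefore those annihilating $I_0/\psi$, and
$I_0/\psi$ together with $(I_0/\psi)\log Q$.

It follows that the logarithmic $\psi$-derivatives of $I_0/\psi$ and of the
Wronskian $I_0^2I_{1,1}/\psi^3$ lie in $\cA$. Multiplied by $\psi$, they are
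invariant under the fifth roots of unity acting on $\psi$. So they lie in
$\psi^4\cA$.

Put $\ell=L/\psi$. Then $\ell^{-5}=\psi^5-1$ and
$\partial=-(5\ell)^{-1}\partial_\psi$. We obtain
\[
U,V\in\ell^{-1}\psi^4\cA,\qquad V_2\in\ell^{-2}\psi^3\cA,\qquad
V_3\in\ell^{-3}\psi^2\cA,
\]
and $s^mx^a=\ell^{-m}\psi^{4m-5a}(\psi^5-1)^{-m}$. Hence the expansion of $f$
lies in $\cA$, and its value at $\psi=0$ is $\gamma(f)$. Finally,
$\cA^\circ/p$ embeds in $\FF_p((\psi^{-1}))$. So an element of $\cA$ with
integral expansion lies in $\cA^\circ$, and it lies in $p\cA^\circ$ if its
expansion vanishes modulo $p$.
\end{proof}

\subsection{Initial values}

\begin{lemma}\label{lem:init}
The numbers $\theta_{2,2}$, $\theta_{3,4}$, $\theta_{4,1}$ and $11\theta_{5,3}$
are $11$-adic units, with residues $5$, $1$, $3$ and $7$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:heat} determines $\bF_g$ from lower genus up to an element of
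$\bH_{3g-3}$. For $g\le5$ this space has dimension at most $2g$.
Theorem~\ref{thm:gap} prescribes the first $2g-2$ Taylor coefficients of that
element at $x=1$. The invariants $N_{g,0}$ and $N_{g,1}=2875\,c_{g,0}$ prescribe
the first two at $x=0$. So $\bF_g$ is determined for $g\le5$.

By Lemma~\ref{lem:int}, $\bF_2$, $\bF_3$, $\bF_4$ and $11\bF_5$ are
$11$-integral, and the last of these reduces to an element of $\bH$. The
calculation can be carried out in $\FF_{11}$. It is shortest in the generators
\[
V-6s,\qquad V_2-9(1+w)s^2,\qquad V_3-(9+5w)s^3 .
\]
The terms free of these three generators are $s^{3g-3}$ times polynomials in
$w$. Their coefficients, in increasing degree, are
\[
\begin{array}{rl}
\bF_2:&5,1,9,\\
\bF_3:&8,8,7,4,3,\\
\bF_4:&10,7,8,5,7,8,9,7,\\
11\bF_5:&7,7,10,7,5,3,6,0,9,10 .
\end{array}
\]
Applying \eqref{eq:div} and then $\gamma$ gives the stated residues.
\end{proof}

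The same calculation was done over $\QQ$ in \cite{HKQ}, when its inputs were
still conjectural. In our normalization, the resulting values of
$5^{3g-3+n}\theta_{g,n}/n!$ are
\[
\frac{155}{18},\qquad\frac{488305}{9072},\qquad\frac{48550}{567},\qquad
\frac{1237460905}{224532},
\]
in agreement with Lemma~\ref{lem:init}.

\subsection{Proof of Theorem~\ref{thm:C}}

Let $\eta=s^{15}(1-x)^{10}h_{11}\in\bH_{15}$, with $h_{11}$ as in
\eqref{eq:hasse}. Then $\gamma(\eta)=1$. Since $5^5\equiv1\pmod{11}$, the
expansion of $\eta$ is congruent to $5^5\phi^{-10}$.

Suppose that $g=g_0+5j$ with $g_0\in\{2,3,4,5\}$. By Lemma~\ref{lem:11}, the
expansion of
\[
\nu_g\bF_{g,n}-\eta^j\nu_{g_0}\bF_{g_0,n}\ \in\ \bR_{3g-3+n}
\]
vanishes modulo $11$, and $3g-3+n$ is divisible by $5$.
Lemma~\ref{lem:transport} gives
$\nu_g\theta_{g,n}\equiv\nu_{g_0}\theta_{g_0,n}$. The right side is a unit by
Lemma~\ref{lem:init}, because $\nu_2,\nu_3,\nu_4$ and $\nu_5/11$ are units.

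If $g=1+5j$, the same argument applied to $\nu_g\bF_g-\eta^j$ gives
$\nu_g\theta_{g,0}\equiv1$.

In all cases $v_{11}(\theta_{g,n})=-v_{11}(\nu_g)$. The formula in the theorem
now follows from \eqref{eq:c0} and von Staudt's theorem. \qed

\end{document}
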